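# Nonlinear instability of the loop on Euler's elastica at every speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** An infinite inextensible rod carries a planar loop travelling at any speed $0\le c<1$. The loop is known to have an unstable eigenfunction for $c^2<1/2$ and none for $c^2>1/2$, and it has been conjectured that fast motion stabilizes it. We prove that it is orbitally unstable at every speed. For $c^2>1/2$ we also find the time scale: a suitable perturbation of size $\delta$ destroys the loop in time $\delta^{-2+o(1)}$, unless the solution breaks down earlier. The proof rests on a virial estimate for the long waves radiated by a slowly turning loop.

*Keywords: Euler's elastica, solitary wave, orbital instability, radiation, virial estimate.*

## 1. Introduction

In dimensionless variables, a thin inextensible and unshearable rod without torsion moves according to
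$$\tau_t=v_\xi,\qquad v_t=(P\tau-\tau_{\xi\xi})_\xi,\qquad |\tau|=1,\qquad \tau\to e=(1,0,0)\ \ (\xi\to\pm\infty).\tag{1.1}$$
Here $\xi$ is arc length, $\tau$ is the tangent, $v$ is the velocity and $P$ is the tension. For $0\le c<1$ put
$$\zeta=\xi-ct,\quad s=\sqrt{1-c^2},\quad S=\operatorname{sech}s\zeta,\quad q=2S/s,\quad p^0=6s^2S^2 .$$
The loop of speed $c$ is the solution
$$\tau^0=(1-2S^2,\ q',\ 0),\qquad v^0=-c(\tau^0-e),\qquad P=1-p^0 .$$

We write $\phi=(\tau-e,v)\in X=H^1\times L^2$ and denote the loop by $\phi_c$. It is a critical point of the conserved functional
$$F(\phi)=\frac12\int\left(|v+c(\tau-e)|^2+|\tau_\xi|^2+s^2|\tau-e|^2\right)d\xi ,$$
which combines the energy, the momentum $\int(\tau-e)\cdot v$ and the shortening $\int(1-\tau_1)$. With $\mathcal R_\theta$ the rotation about $e$, the distance to the orbit of the loop is
$$\operatorname{dist}\phi=\inf_{y,\theta}\|\phi-\mathcal R_\theta\phi_c(\cdot-y)\|_X .$$

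Stability under planar perturbations was proved by Beliaev and Il'ichev [1], assuming solvability of the Cauchy problem; see also Dichmann, Maddocks and Pego [2]. Using the Evans function, Il'ichev [3, 4] found a growing out-of-plane mode for $c^2<1/2$. The linearized problem with twist was treated in [5]. The range $c^2\ge1/2$ was left open in [3], with the conjecture that the loop is at least marginally stable there.

The linearized out-of-plane equation is also the linearization of the cubic "good" Boussinesq equation about its soliton. For $c^2>1/2$ that soliton is spectrally stable [6], orbitally stable [7] and even asymptotically stable [8]. The conjecture is therefore true at the spectral level. We know of no earlier nonlinear result for spatial perturbations of the loop.

We show that the rod behaves differently from the Boussinesq equation. Solutions are understood in the finite-energy sense of Section 2.

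**Theorem 1.1.** *For each $c\in[0,1)$ there is $\varepsilon_0>0$ with the following property. If a solution satisfies $F(\phi)=F(\phi_c)-d$ with $d>0$, and $\operatorname{dist}\phi(t)\le\varepsilon_0$ on $[0,T]$, then*
$$T\le C_\gamma\,d^{-1-\gamma}\qquad\text{for every }\gamma>0.$$
*If $c^2<1/2$, then $T\le C\log(1/d)$.*

For fast loops the exponent cannot be improved.

**Theorem 1.2.** *Let $1/2<c^2<1$ and $0<\gamma<1$. For small $\delta$, any solution with $\operatorname{dist}\phi(0)\le\delta$ satisfies $\operatorname{dist}\phi(t)\le C\delta$ at all times $0\le t\le\delta^{-2+\gamma}$ at which it exists.*

Consider the data
$$\tau=\tau^0\cos(\delta S^2)+e_3\sin(\delta S^2),\qquad v=-c(\tau-e).\tag{1.2}$$
They lie within $C\delta$ of $\phi_c$, and $d$ is comparable to $\delta^2$ by (2.2) and (2.8) below. Appendix A provides a solution with these data on a maximal interval $[0,T_*)$.

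**Corollary 1.3.** *The loop is orbitally unstable for every $c\in[0,1)$. More precisely, let $T_\delta\le T_*$ be the time for which the solution with data (1.2) exists and stays within $\varepsilon_0$ of the orbit. For every $\gamma\in(0,1)$ and small $\delta$,*
$$T_\delta\le\delta^{-2-\gamma},\qquad\text{and}\qquad T_\delta\ge\min(T_*,\delta^{-2+\gamma})\ \text{ if }c^2>1/2 .$$

As in Grillakis, Shatah and Strauss [9], stability here includes global existence. We do not prove that $T_*=\infty$. Burchard and Thomas [10] leave global existence open even for closed rods.

The following heuristic explains the result and is not used in the proofs. For $c^2>1/2$, turning the loop about $e$ at angular velocity $\Omega$ *lowers* $F$ by an amount of order $\Omega^2$. The centre of mass of the loop lies off the axis, so the loop radiates with power of order $\Omega^4$. The radiation carries positive $F$. Hence $\frac{d}{dt}\Omega^2\sim\Omega^4$, and the loop spins up.

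Instability through radiation is known for rotating stars [11], for oscillators coupled to a field [12], and for excited states of Schrödinger equations [13, 14]. In [13, 14] it is driven by an internal mode of nonzero frequency. Here it is driven by a symmetry mode inside the continuous spectrum, and the tension is not controlled by the energy. We borrow the use of weighted virial identities from Martel and Merle [15] and from Kowalczyk, Martel and Muñoz [16].

Section 2 contains the formulation and the modulation equations. Section 3 estimates long waves away from the loop, and Section 4 relates them to its rotation. The theorems are proved in Section 5 and discussed in Section 6.

## 2. Formulation and modulation equations

For a regular solution of (1.1) there is a potential $N$ with $N_\xi=v$ and $N_t=P\tau-\tau_{\xi\xi}$. Eliminating $P$ gives
$$\tau_t=v_\xi,\qquad(\tau\times N)_t=(v\times N-\tau\times\tau_\xi)_\xi .\tag{2.1}$$
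By a *solution* on an interval $I$ we mean $\phi\in C(I,X)$, with $|\tau|=1$ and $F$ constant, such that (2.1) holds in distributions for some continuous $N$ with $N_\xi=v$. Nothing is imposed on $P$ at infinity.

Both $\tau$ and $\tau\times N$ belong to $C(I,H^1_{loc})\cap C^1(I,H^{-1}_{loc})$. The product and chain rules hold in this class, by mollification in time. The second equation in (2.1) says that $\tau\times(N_t+\tau_{\xi\xi})=0$, where $\tau\times N_t$ means $(\tau\times N)_t-\tau_t\times N$.

Brackets denote the $L^2$ product and $x_\perp=(x_2,x_3)$. Constants in $\lesssim$, $\approx$ and $O(\cdot)$ may depend on $c$ and on fixed test functions and exponents.

Let $L=-\partial_\zeta^2+s^2-p^0$. Direct calculation gives
$$-\tau^{0\prime\prime}+s^2(\tau^0-e)=p^0\tau^0,\quad LS^2=-3s^2S^2,\quad Lq'=0,\quad L(\zeta q)'=-2s^2q.\tag{2.2}$$
Apart from the simple eigenvalues $-3s^2$ and $0$, the spectrum of $L$ is $[s^2,\infty)$.

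Let a solution stay close to the orbit. The implicit function theorem gives $C^1$ functions $y(t)$, $\theta(t)$ such that, with $\zeta=\xi-y(t)$ from now on,
$$\tau=\mathcal R_\theta\hat\tau(\zeta,t),\quad v=\mathcal R_\theta\hat v(\zeta,t),\quad\hat\tau=\tau^0+f,\quad\hat v=-c(\hat\tau-e)+g,$$
$$\langle f,\tau^{0\prime}\rangle=\langle f_3,q'\rangle=0,\qquad r:=\|f\|_{H^1}+\|g\|_{L^2}\approx\operatorname{dist}\phi .$$
The first equation in (2.1) becomes
$$f_t=g_\zeta+(\dot y-c)\hat\tau_\zeta-\dot\theta\,e\times\hat\tau .\tag{2.3}$$
Pairing it with $\tau^{0\prime}$ and with $e\times\tau^0=q'e_3$ gives
$$|\dot y-c|+|\dot\theta|+\|f_t\|_{H^{-1}}\lesssim r.\tag{2.4}$$

The next lemma replaces an estimate of the tension. Put $N^0=(2cs^{-1}\tanh s\zeta,\,-cq,\,0)$, so that $N^{0\prime}=v^0$.

**Lemma 2.1.** *There is a $C^1$ vector $b(t)$ such that $N=b+\mathcal R_\theta\hat N$ and $\hat N=N^0+n$, where*
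$$n_\zeta=g-cf,\qquad|n|\lesssim r(1+|\zeta|)^{1/2},\qquad|\dot b-e|\lesssim r.$$

*Proof.* No nonzero vector is parallel to all values of $\tau^0$. Hence there are $W_j\in C_0^\infty$ with $\int W_j\times\tau^0=e_j$ for $j=1,2,3$. Define $b$ by the conditions $\langle W_j\times\hat\tau,n\rangle=0$. This is a linear system with matrix close to the identity. Its coefficients involve only $\tau$ and $\tau\times N$, so $b\in C^1$. The conditions and $n_\zeta=g-cf$ give the bound on $n$.

By (2.2), $e-c\hat v+\hat\tau''=(1-p^0)\hat\tau-Lf-cg$. With $k=\mathcal R_{-\theta}\dot b-e$, the second equation in (2.1) therefore reads
$$\hat\tau\times\big(n_t+k-Lf-cg-(\dot y-c)\hat v+\dot\theta\,e\times\hat N\big)=0.$$
For any Schwartz function $W$, this and (2.4) give
$$\frac d{dt}\langle W\times\hat\tau,n\rangle=\big\langle W\times\hat\tau,\ Lf+cg-k+(\dot y-c)\hat v-\dot\theta\,e\times\hat N\big\rangle+O(r^2).\tag{2.5}$$
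Taking $W=W_j$ yields $|k|\lesssim r$. ∎

For $\eta=(f_3,g_3)$ define
$$\mathcal H(\eta,\tilde\eta)=\langle Lf_3,\tilde f_3\rangle+\langle g_3,\tilde g_3\rangle,\qquad M(\eta)=\langle q,g_3-2cf_3\rangle .$$
By (2.2), the pair $\eta_1=(cs^{-2}(\zeta q)',q)$ satisfies
$$M(\eta)=\mathcal H(\eta_1,\eta),\qquad\mathcal H(\eta_1,\eta_1)=(1-2c^2)s^{-2}\|q\|_2^2 .\tag{2.6}$$

**Lemma 2.2.** *If $\mathcal H(\eta_*,\eta_*)<0$ and $r$ is small, then*
$$F(\phi)-F(\phi_c)\ge C^{-1}r^2-C\,\mathcal H(\eta_*,\eta)^2.\tag{2.7}$$

*Proof.* Since $f\cdot\tau^0=-|f|^2/2$, (2.2) gives the exact identity
$$F(\phi)-F(\phi_c)=\tfrac12\|g\|_2^2+\tfrac12\langle Lf,f\rangle .\tag{2.8}$$
Write $f=h\,e_3\times\tau^0+f_3e_3-\frac12|f|^2\tau^0$. As $|\tau^{0\prime}|=2sS$,
$$\langle Lf,f\rangle=\langle(-\partial_\zeta^2+s^2-2s^2S^2)h,h\rangle+\langle Lf_3,f_3\rangle+O(r^3).$$
The operator acting on $h$ is nonnegative with kernel spanned by $S$, and $\langle h,S\rangle=0$. So the first term is coercive.

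The form $\mathcal H$ is a compact perturbation of a coercive form. It has one negative direction, and its kernel is spanned by $(q',0)$. It is therefore coercive on the subspace $\mathcal H(\eta_*,\eta)=\langle f_3,q'\rangle=0$. Inequality (2.7) follows. ∎

**Lemma 2.3.** *Let $\eta_*=(\beta',\alpha')$ with $\alpha,\beta\in C_0^\infty$. There is a $C^1$ function $B(t)=O(r)$ with*
$$\dot B=\mathcal H(\eta_*,\eta)-M(\eta_*)\dot\theta+O(r^2).$$

*Proof.* Take $W=\beta'\,\tau^0\times e_3$, so that $W\times\tau^0=\beta'e_3$. The term with $k$ in (2.5) is $O(r^2)$ because $\int\beta'=0$. From (2.5) and (2.3),
$$\frac d{dt}\langle W\times\hat\tau,n\rangle=\langle\beta',Lf_3+cg_3\rangle+c\dot\theta\langle\beta',q\rangle+O(r^2),$$
$$\frac d{dt}\langle c\beta-\alpha,f_3\rangle=\langle\alpha'-c\beta',g_3\rangle+\dot\theta\langle c\beta'-\alpha',q\rangle+O(r^2).$$
Add the two identities. ∎

Derivatives of test functions are dense in $H^1$ and in $L^2$. We may thus fix $\eta_*=(\beta',0)$ with $\mathcal H(\eta_*,\eta_*)<0$, and we put $a(t)=\mathcal H(\eta_*,\eta(t))$. Suppose that $F(\phi)=F(\phi_c)-d$ with $d>0$. By (2.7), $a$ never vanishes, and we choose the sign of $\beta$ so that $a>0$. Then (2.7) and (2.4) give
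$$\sqrt d\lesssim a\approx r,\qquad|\dot a|\lesssim a.\tag{2.9}$$

## 3. Long waves away from the loop

No condition on $F$ is needed in this section. Let $r\le m$ on $I=[t_1,t_2]$, and let
$$m^{-\gamma_0}\le\ell\le m^{-1/2},$$
where $\gamma_0>0$ is fixed and $m$ is small. We write $O(m^\infty)$ for a quantity that is $O(m^j)$ for every $j$. Put $\bar r=r+e^{-s\ell}=r+O(m^\infty)$.

Fix an even $\rho\in C_0^\infty(-1,1)$ with integral one, and let $\Pi$ be convolution with $\rho_\ell=\ell^{-1}\rho(\cdot/\ell)$. Fix an even smooth cutoff $\chi$, equal to $1$ on $[-4,4]$ and supported in $[-6,6]$. Write $\chi_R=\chi(\zeta/R)$.

On the region $|\zeta|>\ell$, the $X$-norm of $\phi$ is $O(\bar r)$. For $\pm\zeta>\ell$ define
$$\sigma=\tau_\perp/\tau_1,\qquad\Phi=N_1-b_1\mp2c/s,\qquad\Gamma=N_\perp-\Phi\sigma,$$
and put
$$u=\Pi\sigma,\qquad w=\Pi v_\perp .$$
By Lemma 2.1, $\Phi_\xi=v_1$ and $|\Phi|\lesssim\bar r|\zeta|^{1/2}$.

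The constraint gives $\tau\cdot v_\xi=0$, so $(\tau\cdot v)_\xi=\tau_\xi\cdot v$. Integrating from infinity, we find $|\tau\cdot v|\lesssim\bar r^2$ on this region. Since $v_1=\tau\cdot v/\tau_1-\sigma\cdot v_\perp$, we have there
$$\|v_1\|_{L^\infty+L^2}\lesssim\bar r^2,\qquad|\Phi(\xi)-\Phi(\xi')|\lesssim\ell\bar r^2\quad\text{if }|\xi-\xi'|\le\ell.\tag{3.1}$$

Let $O_2(x)$ denote a function whose norm in $L^2(|\zeta|>2\ell)$ is $O(x)$.

**Lemma 3.1.** *On $|\zeta|>2\ell$,*
$$u_t=w_\xi+O_2(\ell^{-1/2}\bar r^3),\qquad\Pi\tau_\perp=u+O_2(\bar r^3),\qquad(\Pi\Gamma)_\xi=w-\Phi u_\xi+O_2(\bar r^3),\tag{3.2}$$
$$\partial_\xi^j(\Pi\Gamma)_t=\dot b_1\partial_\xi^ju-\partial_\xi^{j+2}u-\Phi\,\partial_\xi^ju_t+O_2(\ell^{-j}\bar r^3),\qquad j=0,1.\tag{3.3}$$

*Proof.* We have $\sigma=\Psi(\tau_\perp)$ with $\Psi(x)=x/\sqrt{1-|x|^2}$. Thus
$$\sigma_t=v_{\perp\xi}+E_1,\qquad E_1=\big((\Psi'-\mathrm{Id})v_\perp\big)_\xi-(\Psi')_\xi v_\perp .$$
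The transverse part of (2.1) is
$$(\tau_1N_\perp-N_1\tau_\perp)_t=v_{1\xi}N_\perp-N_1v_{\perp\xi}-\tau_1\tau_{\perp\xi\xi}+\tau_{1\xi\xi}\tau_\perp .$$
By the quotient rule, $(N_\perp-N_1\sigma)_t=-N_1\sigma_t-\tau_{\perp\xi\xi}+\sigma\tau_{1\xi\xi}$. Therefore
$$\Gamma_t=\dot b_1\sigma-\sigma_{\xi\xi}-\Phi\sigma_t+E_2,\qquad E_2=(\sigma-\tau_\perp)_{\xi\xi}+(\sigma\tau_{1\xi})_\xi-\sigma_\xi\tau_{1\xi}.$$
Since $\tau_{1\xi}=-\sigma\cdot\tau_{\perp\xi}$, each $E_i$ is a sum of derivatives, of order $0$, $1$ or $2$, of functions with $L^1$ norm $O(\bar r^3)$. Hence $\partial_\xi^j\Pi E_i=O_2(\ell^{-j-1/2}\bar r^3)$.

It remains to commute $\Phi$ with $\Pi$. Let $\mathcal C_jh=\partial_\xi^j\Pi(\Phi h)-\Phi\,\partial_\xi^j\Pi h$. By (3.1), the kernel of $\mathcal C_j$ is $O(\ell^{-j}\bar r^2)$ and is supported in $|\xi-\xi'|\le\ell$. So
$$\|\mathcal C_j\|_{L^2\to L^2}\lesssim\ell^{1-j}\bar r^2,\qquad\|\mathcal C_j\|_{L^1\to L^2}\lesssim\ell^{1/2-j}\bar r^2 .$$
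In particular $\mathcal C_1\sigma=O_2(\bar r^3)$, which completes (3.2).

Next, $\sigma_t=h_\xi+h_0$ with $\|h\|_2\lesssim\bar r$ and $\|h_0\|_1\lesssim\bar r^3$. We have $\mathcal C_jh_\xi=\mathcal C_{j+1}h-\partial_\xi^j\Pi(v_1h)$, and $\|v_1h\|_{L^2+L^1}\lesssim\bar r^3$ by (3.1). Thus $\mathcal C_j\sigma_t=O_2(\ell^{-j}\bar r^3)$, which gives (3.3). ∎

For $5\ell\le z\le1/m$ define the local amplitude $A_z(t)\ge0$ by
$$A_z^2=\frac1\ell\int_{||\zeta|-z|\le\ell}\left(|u|^2+|u_\xi|^2+|w|^2\right)d\xi,\qquad A=A_{5\ell}.$$

**Lemma 3.2.** *Uniformly in $z$,*
$$\int_IA_z^2\,dt\lesssim r(t_1)^2+r(t_2)^2+\ell^{-1/2}\int_Ir^4\,dt+O(m^\infty)(1+|I|).$$

*Proof.* Let $\omega_0(x)=\exp(-1/(1-x^2))$ for $|x|<1$, extended by zero, and let $\omega(\zeta)=\ell^{-1}\omega_0((|\zeta|-z)/2\ell)$. Considering separately $1-x^2\ge\ell^{-1/4}$ and $1-x^2<\ell^{-1/4}$, we find
$$|\omega'|+|\omega''|\lesssim\ell^{-1/2}\omega+O(m^\infty).\tag{3.4}$$
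Put
$$\psi(\zeta)=\chi_R\int_0^\zeta\omega,\qquad R=e^{1/m},\qquad J=-\int\psi\,u\cdot(\Pi\Gamma)_\xi\,d\xi .$$
The weight $\psi$ is bounded, has compact support, and vanishes for $|\zeta|\le3\ell$. Where $\chi_R'\ne0$, its derivatives are $O(1/R)$ and $\Phi=O(R^{1/2})$. That region therefore contributes $O(m^\infty)$ to every integral below containing a derivative of $\psi$. On the support of $\omega$ we have $|\Phi|\lesssim m^{1/2}$.

By (3.1), (3.2) and the identity
$$\int\psi\Phi\,u\cdot u_\xi=-\frac12\int(\psi'\Phi+\psi v_1)|u|^2,$$
we have $|J|\lesssim\bar r^2$.

Differentiate $J$, using Lemma 3.1 and $u_t=O_2(\ell^{-1}\bar r)$. Two terms contain $\psi\Phi$, and they combine into $\int\psi\Phi\,(u\cdot u_t)_\xi$. Integration by parts gives
$$\begin{aligned}\dot J={}&\int\psi'\left(\tfrac12|w|^2+\dot y\,u\cdot w+\tfrac12\dot b_1|u|^2+\tfrac32|u_\xi|^2\right)-\tfrac12\int\psi'''|u|^2\\&-\int\psi'\Phi\,u\cdot(u_t+\dot yu_\xi)-\int\psi v_1\,u\cdot u_t+O(\ell^{-1/2}\bar r^4).\end{aligned}$$
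The last integral is $O(\ell^{-1}\bar r^4)$ by (3.1). Also, by (3.1) and (3.2),
$$\int\psi'\Phi\,u\cdot u_t=-\int\Phi\,(\psi''u+\psi'u_\xi)\cdot w+O(\ell^{-1}\bar r^4).$$

The quadratic form in the first integral is positive definite, because $\dot y=c+O(m)$, $\dot b_1=1+O(m)$ and $c<1$. By (3.4) and the bound on $\Phi$, it absorbs the remaining quadratic terms. Hence
$$\dot J\ge C^{-1}A_z^2-C\ell^{-1/2}\bar r^4-O(m^\infty).$$
Integrate over $I$. ∎

**Lemma 3.3.** *Let $\lambda(\zeta)$ be smooth and supported in $4\ell\le|\zeta|\le6\ell$, with $|\lambda|+|\lambda'|\lesssim1/\ell$. Then*
$$\Big|\frac d{dt}\int\lambda\,\Pi\Gamma\,d\xi\Big|\lesssim A+\bar r^3 .$$

*Proof.* By Lemma 3.1 the derivative equals
$$\int\lambda\big(\dot b_1u-u_{\xi\xi}-\Phi w_\xi+\dot y(w-\Phi u_\xi)\big)+O(\bar r^3).$$
Integrate the second and third terms by parts. Then use (3.1) and the bound $|\Phi|\le1$ on the support of $\lambda$. ∎

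## 4. The dipole moment of the loop

With $\vartheta=(\zeta\chi_\ell)'$, define the following vectors in $\mathbb R^2$:
$$Y=-\int\zeta\chi_\ell\,\Pi\tau_\perp,\qquad Z=\int\vartheta\,\Pi\tau_\perp,\qquad U=cZ-\int\vartheta'\,\Pi\Gamma .$$
The vector $Y$ measures the displacement of mass from the axis. Its velocity is approximately $U$.

**Lemma 4.1.** *Under the assumptions of Section 3,*
$$Y=\frac{2\pi}{s^2}(\cos\theta,\sin\theta)+O(\ell^{3/2}\bar r),\qquad|U|\lesssim\ell^{1/2}\bar r,$$
$$|\dot Y-U|\lesssim\ell^{1/2}\bar r^2,\qquad|\dot U|\lesssim A+\bar r^3 .$$

*Proof.* The function $\Pi(\zeta\chi_\ell)$ equals $\zeta$ for $|\zeta|\le3\ell$ and has $L^2$ norm $O(\ell^{3/2})$. Since $-\int\zeta q'=\int q=2\pi/s^2$, the formula for $Y$ follows.

As $\Pi\vartheta$ is even and $q'$ is odd, both $Z$ and $\int\vartheta w$ are $O(\ell^{1/2}r)$. Moreover,
$$\dot Y=\int\vartheta w+\dot yZ,\qquad\int\vartheta w=-\int\vartheta'\,\Pi N_\perp=-\int\vartheta'\,\Pi\Gamma+O(\bar r^2).$$
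With (2.4), this gives the bounds on $U$ and $\dot Y-U$.

Finally, $\dot Z=-\int\vartheta'(w+\dot y\,\Pi\tau_\perp)=O(A+\bar r^3)$, and Lemma 3.3 applies with $\lambda=\vartheta'$. ∎

We can now prove the main estimate.

**Proposition 4.2.** *Let $F(\phi)<F(\phi_c)$ and $0<\gamma<1/4$. If $r\le m$ on $I=[t_1,t_2]$, where $|I|\ge1$ and $m\le m_0(\gamma)$, then*
$$\int_Ia^4\,dt\lesssim m^{-\gamma}\big(a(t_1)^2+a(t_2)^2\big)+O(m^\infty)|I| .$$

*Proof.* We use two scales, $\ell_0=m^{-\gamma/6}$ and $\ell_1=m^{-1/2}$, and mark the corresponding quantities by the indices $0$ and $1$. The short scale resolves the rotation of the loop. The long scale supplies a small factor in Lemma 3.2. Put
$$G=\int_Ia^4,\qquad\Sigma=a(t_1)^2+a(t_2)^2+O(m^\infty)|I| .$$

*Step 1: an upper bound for $U_0$.* By Lemmas 3.2 and 4.1 and by (2.9),
$$\int_I|\dot U_j|^2\lesssim\Sigma+\ell_j^{-1/2}G,\qquad\int_I|\dot Y_j-U_j|^4\lesssim\Sigma+m^3G .$$
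For any $C^1$ functions $Y$ and $U$, write $|U|^4=|U|^2U\cdot\dot Y+|U|^2U\cdot(U-\dot Y)$. Integration by parts and Young's inequality give
$$\int_I|U|^4\lesssim\sum_{i=1,2}|Y(t_i)||U(t_i)|^3+\sup_I|Y|^2\int_I|\dot U|^2+\int_I|\dot Y-U|^4 .$$
Apply this to $(Y_1,U_1)$ and to $(Y_0-Y_1,U_0-U_1)$. In both cases the boundary terms are $O(\Sigma)$. For the first pair, $\ell_1^{-1/2}=m^{1/4}$. For the second, $|Y_0-Y_1|\lesssim\ell_1^{3/2}m=m^{1/4}$. Consequently
$$\int_I|U_0|^4\lesssim\Sigma+m^{1/4}G.\tag{4.1}$$

*Step 2: a lower bound for $U_0$.* Let $\Lambda=\ell_0^{3/2}=m^{-\gamma/4}$. By Lemma 4.1, the polar angle $\theta_0$ of $Y_0$ can be chosen so that
$$|\theta-\theta_0|\lesssim\Lambda\bar r,\qquad|\dot\theta_0|\lesssim|U_0|+\ell_0^{1/2}\bar r^2 .$$
Take $B$ from Lemma 2.3 and put $B_0=B+M(\eta_*)(\theta-\theta_0)$. Then $\dot B_0=a-M(\eta_*)\dot\theta_0+O(r^2)$. For some $C_1\ge1$, it follows that
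$$\tfrac12a\le\dot B_0+C|U_0|+O(m^\infty),\qquad|B_0|\le C_1\Lambda a+O(m^\infty).$$

Let $K(t)=\exp(-|t|/(4C_1\Lambda))$. Multiply the first inequality, taken at time $t'$, by $K(t-t')$ and integrate by parts over $I$:
$$\frac14\int_IK(t-t')a(t')\,dt'\le C\int_IK(t-t')|U_0(t')|\,dt'+C\Lambda\sum_iK(t-t_i)a(t_i)+O(m^\infty).$$
For $t\in I$ the left side is at least $a(t)/C$, because $|\dot a|\lesssim a$ and $|I|\ge1$. Taking $L^4(I)$ norms and using (4.1), we obtain
$$G\lesssim\Lambda^4\int_I|U_0|^4+\Lambda^5\sum_ia(t_i)^4+O(m^\infty)|I|\lesssim m^{-\gamma}\Sigma+m^{1/4-\gamma}G .$$
For small $m$ the last term is absorbed. ∎

## 5. The time of escape

### Proof of Theorem 1.1

We may assume $\gamma<1/4$, and $d<1/2$ if $\varepsilon_0$ is small. For a time $t_0$ put
$$G(x)=\int_{t_0-x}^{t_0+x}a^4\,dt,\qquad\text{so that}\qquad G'(x)=a(t_0-x)^4+a(t_0+x)^4 .$$
If $x\ge1$ and $r\le m$ on the interval of integration, Proposition 4.2 gives
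$$G(x)\le Cm^{-\gamma}\sqrt{G'(x)}+Cm^{20}x .$$
Suppose the last term is at most $G(x)/2$ for $x_1\le x\le x_2$. Then $(1/G)'\le-m^{2\gamma}/C$ there, and hence
$$m^{2\gamma}(x_2-x_1)\lesssim1/G(x_1).\tag{5.1}$$

Let $\Delta(t)=\min(t,T-t)$. We claim that, for small $\varepsilon_0$,
$$a(t)^5\Delta(t)\le2\quad\text{on }[0,T].\tag{5.2}$$
If not, let $t_0$ be a maximum point of $a^5\Delta$, and let $a_0=a(t_0)$. For $|t-t_0|\le a_0^{-5}$ we have $\Delta(t)\ge\Delta(t_0)/2$, so $a(t)\le2a_0$. We may therefore take $m=Ca_0$. By (2.9), $G(1)\gtrsim m^4$. Thus (5.1) applies with $\gamma=1/8$, $x_1=1$ and $x_2=a_0^{-5}$. It gives $m^{-19/4}\lesssim m^{-4}$, which is false for small $\varepsilon_0$. This proves (5.2), and fixes $\varepsilon_0$ independently of $\gamma$.

To bound $T$, we may assume that $T\ge1/d$ and that $T$ is large in terms of $\gamma$. By (5.2), $r\le m=CT^{-1/5}$ on $[T/4,3T/4]$. Take $t_0=T/2$. By (2.9),
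$$G(T/8)\gtrsim d^2T\ge1/T,\qquad\text{whereas}\qquad m^{20}T\lesssim T^{-3}.$$
So (5.1) applies with $x_1=T/8$ and $x_2=T/4$. It gives $T^{2-2\gamma/5}\lesssim d^{-2}$, and therefore $T\le C_\gamma d^{-1-\gamma}$.

Now let $c^2<1/2$. By (2.6), $\mathcal H(\eta_1,\eta_1)>0$. Subtracting from a negative direction of $\mathcal H$ its $\mathcal H$-projection on $\eta_1$, we get a negative direction in $\ker M$. By density we may take it of the form $\eta_*=(\beta',\alpha')$ with $\alpha,\beta\in C_0^\infty$. Choose its sign so that $\mathcal H(\eta_*,\eta)>0$. After decreasing $\varepsilon_0$ if necessary, Lemmas 2.2 and 2.3 give
$$\dot B\gtrsim r\gtrsim|B|+\sqrt d .$$
Since $B$ is bounded, $T\lesssim\log(1/d)$. ∎

### Proof of Theorem 1.2

Here $F(\phi)-F(\phi_c)\lesssim\delta^2$. By (2.6), Lemma 2.2 applies with $\eta_*=\eta_1$, so
$$r\lesssim\delta+|M(\eta)|.\tag{5.3}$$
Let $m=K_0\delta$ with $K_0$ a large constant. Suppose that $r\le m$ on $[0,T]$, where $T\le\delta^{-2+\gamma}$. It suffices to show that $M(\eta)$ changes by $o(\delta)$ on this interval. Indeed, (5.3) then gives $r\le C\delta$ with $C$ independent of $K_0$, and a continuity argument finishes the proof. Below, constants may depend on $K_0$.

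Take $\ell=m^{-\gamma/2}$ and $R=m^{-1+\gamma/4}$, and put
$$\bar A^2=\frac1R\int_{4\ell\le|\zeta|\le7R}(|u|^2+|w|^2)\,d\xi .$$
This region is covered by $O(R/\ell)$ of the zones defining $A_z$. Since $Tm^2\lesssim1$, Lemma 3.2 gives
$$\int_0^T(A^2+\bar A^2)\,dt\lesssim m^2.\tag{5.4}$$

Let $\bar b=\int\rho_\ell(\zeta-5\ell)\,\Pi\Gamma$ and $\tilde N=N_\perp-\bar b$. Lemma 3.3 gives $|\dot{\bar b}|\lesssim A+m^3$. By Lemma 2.1,
$$\mathcal R_{-\theta}\tilde N=(-cq,0)+\tilde n,\qquad\tilde n_\zeta=(g-cf)_\perp,\qquad|\tilde n|\lesssim m(\ell+|\zeta|)^{1/2}.$$
Write $x\wedge x'=x_2x_3'-x_3x_2'$, and consider the localized angular momentum $\mathcal M=\int\chi_R\,\tau_\perp\wedge\tilde N$. Substituting the last formula, we find
$$\mathcal M=\int(q'\tilde n_3+cqf_3)+O(Rm^2)=-M(\eta)+O(Rm^2).\tag{5.5}$$
With $h=v_\perp+\dot y\tau_\perp$, the axial component of (2.1) gives
$$\dot{\mathcal M}=-\Big(\int\chi_R\tau_\perp\Big)\wedge\dot{\bar b}-\int\chi_R'\,(h\wedge\tilde N-\tau_\perp\wedge\tau_{\perp\xi}).$$

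We estimate the factors in turn. For $5\ell\le|\zeta|\le6R$,
$$|\tilde N|\lesssim\ell^{1/2}m+R\bar A,$$
because $(\Pi\tilde N)_\xi=w$ and $|\tilde N-\Pi\tilde N|\lesssim\ell^{1/2}m$.

The same bound holds for $\int\chi_R\tau_\perp$. Replacing $\tau_\perp$ by $\Pi\tau_\perp$ costs $O(\ell R^{-1/2}m)$. The part $|\zeta|\le4\ell$ is then $O(\ell^{1/2}m)$, since $q'$ is odd. The remaining part is $O(R\bar A+m^3)$.

Finally,
$$\int h\wedge\chi_R'\tilde N=\int\Pi h\wedge\chi_R'\tilde N+\int h\wedge(1-\Pi)(\chi_R'\tilde N).$$
Here $\int|\chi_R'||\Pi h|\lesssim\bar A+m^3$, and the last integral is at most $Cm\ell\,\|(\chi_R'\tilde N)_\xi\|_2\lesssim\ell m^2/R$. Altogether,
$$|\dot{\mathcal M}|\lesssim(A+\bar A+m^3)(\ell^{1/2}m+R\bar A)+\ell m^2/R .$$

By (5.4), (5.5) and the Cauchy–Schwarz inequality, the change of $M(\eta)$ on $[0,T]$ is at most
$$C\big(\ell^{1/2}m^2T^{1/2}+Rm^2+T\ell m^2/R\big)\lesssim m^{1+\gamma/4}=o(\delta).\qquad∎$$

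Corollary 1.3 follows by applying both theorems to (1.2), with $\gamma$ replaced by $\gamma/4$.

## 6. Conclusion and discussion

The loop is unstable to spatial perturbations at all speeds, including $c=1/\sqrt2$. The threshold found in [3] separates two time scales. Below it, the loop is lost within a time $O(\log(1/\delta))$. Above it, the linearized problem has no growing mode and the time is $\delta^{-2+o(1)}$.

The instability is not a drift along the family of loops. By (2.9), the distance to the orbit is comparable to $a=\langle L\beta',f_3\rangle$. This quantity is localized on the loop and vanishes on all nearby planar configurations. The loop therefore bends out of its plane by an amount independent of $\delta$. The unstable data include every admissible perturbation in the open set $F<F(\phi_c)$.

The analogy with the Boussinesq equation breaks down because the common zero mode $q'$ has two different meanings. For the Boussinesq soliton it generates translation, and a uniformly translating soliton does not radiate. For the rod it generates rotation of a loop with nonzero dipole moment $2\pi/s^2$.

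We have not determined the exact time scale at $c^2=1/2$ or the motion after escape. Global regularity for (1.1) also remains open.

## Appendix A. Local solvability

Let $\tau_0-e$ and $v_0$ be Schwartz functions with $|\tau_0|=1$, $\tau_0\cdot v_0'=0$ and $\tau_0\not\equiv e$. The data (1.2) are of this kind. We adapt to the line the Hasimoto variables that Burchard and Thomas [10] use for closed rods.

Complete $\tau$ to an orthonormal frame by the real and imaginary parts of a vector $\nu$, with
$$\tau_\xi=\operatorname{Re}(\bar\kappa\nu),\quad\nu_\xi=-\kappa\tau,\qquad\tau_t=\operatorname{Re}(\bar\varpi\nu),\quad\nu_t=-\varpi\tau+i\omega\nu.\tag{A.1}$$
Put $\mu=P+2|\kappa|^2$. The compatibility of (A.1), together with $\tau_{tt}=(P\tau-\tau_{\xi\xi})_{\xi\xi}$, is equivalent to
$$\kappa_t=\varpi'+i\omega\kappa,\qquad\varpi_t=-\kappa'''+i\omega\varpi+(\mu-|\kappa|^2)\kappa'+\big(2\mu-\tfrac32|\kappa|^2\big)'\kappa,$$
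$$\omega'=\operatorname{Im}(\bar\kappa\varpi),\qquad(-\partial_\xi^2+|\kappa|^2)\mu=|\varpi|^2+|\kappa|^4-|\kappa'|^2 .$$
We normalize $\omega(-\infty)=0$.

Let $\mathcal S$ be the algebra of functions $h$ with $\xi^jh^{(i)}\in L^2$ for $i+j\le4$, and let $\mathcal Y=\{(\kappa,\varpi):\kappa,\kappa',\varpi\in\mathcal S\}$. The linear system $\kappa_t=\varpi'$, $\varpi_t=-\kappa'''$ generates a strongly continuous group on $\mathcal Y$. Indeed, its Fourier multipliers $\cos tk^2$, $\sin tk^2$ and $k^{-1}\sin tk^2$ have $j$-th derivatives of size $O((1+|k|)^j)$, so they preserve $\mathcal S$.

Let $\mathcal Z=\{\mu\in L^\infty:\mu''\in\mathcal S\}\subset W^{5,\infty}$. The operator $-\partial_\xi^2:\mathcal Z\to\mathcal S$ has the constants as its kernel and the functions of mean zero as its range. It thus has index zero. Multiplication by $|\kappa|^2$ is compact from $\mathcal Z$ to $\mathcal S$. If $\kappa\not\equiv0$, the sum is injective, since any element of its kernel satisfies $\int(|\mu'|^2+|\kappa|^2\mu^2)=0$. Hence the sum is invertible, and $\mu\in\mathcal Z$ depends smoothly on $(\kappa,\varpi)$.

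The nonlinear terms are therefore locally Lipschitz on $\mathcal Y\cap\{\kappa\not\equiv0\}$. The contraction principle gives a solution on a maximal interval $[0,T_*)$.

Recover $\tau$ from (A.1) and put $v=\int_{-\infty}^\xi\tau_t$. As $\tau_t$ decays, $\tau(\pm\infty,t)=e$. As $(P\tau-\tau_{\xi\xi})_\xi$ vanishes at both ends, (1.1) holds and $v(+\infty,t)=0$. Hardy's inequality gives $\phi\in C([0,T_*),X)$. Since $P$ is bounded, integration by parts shows that $F$ is conserved. Thus $\phi$ is a solution in the sense of Section 2.
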